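\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{2-Layer Fan-Planarity in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that 2-layer fan-planar graphs can be recognized and drawn in linear time. The best previous bound, due to Kobayashi and Okada, was $n^{52+O(1)}$.
We also treat 2-layer $k$-matching-planarity, whose case $k=1$ is fan-planarity. It can be decided in $f(k)\,n^{2k+O(1)}$ time, but not in $f(k)\,n^{o(k)}$ time unless the Exponential Time Hypothesis fails.
\end{abstract}

\section{Introduction}

In a \emph{2-layer drawing} of a bipartite graph $G=(X\cup Y,E)$, the sets $X$ and $Y$ lie on two parallel lines and the edges are straight segments. Such drawings are the basic ingredient of layered graph drawing~\cite{STT}. Only forests of caterpillars have 2-layer drawings without crossings, so it is natural to allow crossings of a restricted form.

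We study the restriction called \emph{fan-planarity}, which goes back to Kaufmann and Ueckerdt~\cite{KU}. A 2-layer drawing is \emph{fan-planar} if no edge is crossed by two independent edges. A graph with such a drawing is \emph{2-layer fan-planar}.

Binucci et al.~\cite{Binucci} characterized these graphs as the subgraphs of so-called stegosauruses, and recognized the biconnected ones in linear time. Biedl et al.~\cite{Biedl} gave a linear-time test for trees. The general case remained open until Kobayashi and Okada~\cite{KO} found a polynomial-time algorithm. They reduce the maximum degree to $13$ and then adapt the recognition algorithm for 2-layer drawings with at most $13$ crossings per edge~\cite{KOW}, which results in the time bound $n^{52+O(1)}$. They observe that a better degree bound would not improve this much, and ask for a faster method. They also solve in linear time the \emph{one-sided} problem, in which the order of $X$ is prescribed.

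Our main result is an optimal time bound for the unrestricted problem.

\begin{theorem}\label{thm:main}
Given a bipartite graph $G$, one can in linear time either compute a 2-layer fan-planar drawing of $G$ or report that none exists.
\end{theorem}

We keep the degree reduction of~\cite{KO} and replace the rest. A fan-planar drawing can be swept from left to right by pairs of vertices whose connecting segment is not crossed. This is a local counterpart of the characterization in~\cite{Binucci}, and we prove it directly. A graph may have quadratically many pairs that occur in such sweeps, as a long cycle shows. The key step (Section~\ref{sec:candidates}) is to compute, without knowing a drawing, $O(n)$ pairs that suffice for every drawing with the fewest crossings. The problem then becomes reachability in a digraph of linear size.

In Section~\ref{sec:k} we determine how far this extends. A drawing is \emph{$k$-matching-planar}~\cite{HKW} if no edge is crossed by $k+1$ pairwise independent edges. Odak, Rollin and Scheele~\cite{ORS} introduced the 2-layer version. They proved that the one-sided problem is fixed-parameter tractable in $k$. For the two-sided problem, they proved that the least feasible $k$ has no polynomial-time constant-factor approximation unless $\mathrm P=\mathrm{NP}$. We give matching bounds for the two-sided problem, up to a constant factor in the exponent.

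\begin{theorem}\label{thm:xp}
Whether an $n$-vertex bipartite graph has a 2-layer $k$-matching-planar drawing can be decided in $f(k)\,n^{2k+O(1)}$ time, for a computable function $f$.
\end{theorem}

\begin{theorem}\label{thm:hard}
The problem in Theorem~\ref{thm:xp} is $\mathrm W[1]$-hard when parameterized by $k$. Unless the Exponential Time Hypothesis (ETH) fails, it cannot be solved in $f(k)\,n^{o(k)}$ time for any computable function $f$.
\end{theorem}

For general $k$, removing twins as in~\cite{ORS} leads to a degree bound that is exponential in $k$, so the route taken in~\cite{KO} would give an exponent that is exponential in $k$. The point of Theorem~\ref{thm:xp} is its linear exponent.

\paragraph*{Notation and Terminology.}
Let $V=X\cup Y$ and $n=|V|$. We write $N(v)$ for the neighborhood of a vertex $v$, and $N(U)$ for the set of vertices outside $U$ that have a neighbor in $U$. A \emph{leaf} is a vertex of degree~1. Vertices with equal neighborhoods are \emph{twins}. A \emph{caterpillar with spine $Z$} consists of a path $Z$ and leaves attached to it. It has a crossing-free 2-layer drawing in which a prescribed end of $Z$ is rightmost in its layer.

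All drawings are 2-layer drawings. We identify a drawing with the left-to-right orders of $X$ and $Y$, both denoted by $<$. A \emph{pair} $g=(x,y)$ consists of a vertex $x\in X$ and a vertex $y\in Y$, and is also regarded as the set $\{x,y\}$. Given a drawing, $L(g)$ is the set of vertices left of $x$ in $X$ or left of $y$ in $Y$. The set $R(g)$ is defined symmetrically. An edge crosses an edge $e$ exactly if it joins $L(e)$ to $R(e)$. Hence every path from $L(e)$ to $R(e)$ that avoids the ends of $e$ contains an edge crossing $e$. By K\H{o}nig's theorem, a drawing is $k$-matching-planar if and only if, for each edge $e$, some $k$ or fewer vertices cover all edges crossing $e$.

Components can be drawn side by side, so our algorithms assume that $G$ is connected and has an edge.

\section{2-Layer Fan-Planarity}

\subsection{Degree Reduction}

A graph is \emph{reduced} if it has neither two twins of degree~1 nor three twins of degree~2. We use the following facts from~\cite[Section~2.1]{KO}. Parts (a) and (b) are the constructions by which the two reduction rules are proved there.

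\begin{lemma}[Kobayashi and Okada~\cite{KO}]\label{lem:KO}
\leavevmode
\begin{enumerate}
\item[(a)] If $u,w$ are twins of degree~1, then inserting $w$ next to $u$ in a fan-planar drawing of $G-w$ gives a fan-planar drawing of $G$.
\item[(b)] If $u_1,u_2,u_3$ are twins of degree~2, then inserting $u_2$ anywhere between $u_1$ and $u_3$ in a fan-planar drawing of $G-u_2$ gives a fan-planar drawing of $G$.
\item[(c)] A reduced 2-layer fan-planar graph has maximum degree at most $13$.
\end{enumerate}
\end{lemma}

As in the one-sided algorithm of~\cite{KO}, one round of deletions is enough. Using radix sort, we keep one vertex from each class of twins of degree~1 and at most two from each class of twins of degree~2, and delete the others. Every deleted vertex leaves a twin behind. Hence the graph stays connected and no new pairs of twins arise. If a class $C$ of twins loses a neighbor $u$, then $|C|\le\deg(u)\le2$. If moreover $|C|=2$, then two twins of $u$ survive, so the vertices of $C$ do not become leaves. The resulting graph is therefore reduced.

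We reject if its maximum degree exceeds $13$. Otherwise, any fan-planar drawing of it extends to one of the original graph in linear time, by (a) and (b). For the rest of this section, $G$ is connected and has maximum degree at most $13$.

\subsection{Sweeping a Drawing}

We build drawings by repeated use of the following observation.

\begin{observation}\label{obs:append}
Let $x\in X$ and $y\in Y$ be the rightmost vertices of a fan-planar drawing. Append new vertices at the right ends of the layers, and add edges that join new vertices to each other or to $x$ or $y$. Suppose that two vertices cover all new edges, except possibly an edge between the two rightmost vertices of the result. Then the result is fan-planar.
\end{observation}
\begin{proof}
New edges do not cross old ones, and an edge between the rightmost vertices is not crossed at all. An edge crossed by two independent edges would thus give three pairwise independent edges covered by two vertices.
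\end{proof}

Call a vertex \emph{branching} if at least three of its neighbors are not leaves.

\begin{lemma}\label{lem:nobranch}
If $G$ has no branching vertex, then it has a fan-planar drawing, which can be computed in linear time.
\end{lemma}
\begin{proof}
The graph is a caterpillar, or a cycle $c_1\dots c_{2m}$ with leaves attached. Only the second case needs an argument. Let $g_i=\{c_i,c_{2m+1-i}\}$ and start with the edge $g_1$. For $i=1,\dots,m$, append the leaves adjacent to $g_i$ and then, if $i<m$, the two vertices of $g_{i+1}$. Observation~\ref{obs:append} applies in each step, with $g_i$ as the cover.
\end{proof}

A pair $g$ is a \emph{gate} of a drawing if no edge joins $L(g)$ to $R(g)$. A gate need not be an edge. We consider two ways of moving from a gate $g=(x,y)$ to a gate $g'=(x',y')$.

The gates form a \emph{shift} if $x'=x$ and $y'$ is the successor of $y$, or the same holds with the layers exchanged. In a shift, the vertex of $g\setminus g'$ has no neighbor in $R(g)$, and the vertex of $g'\setminus g$ has no neighbor in $L(g')$.

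The gates form a \emph{cell} if $x<x'$ and $y<y'$, both $xy'$ and $x'y$ are edges, and the set $M=R(g)\cap L(g')$ of \emph{inner vertices} satisfies the following conditions.
\begin{enumerate}
\item[(C1)] All neighbors of each vertex of $M$ are among the \emph{corners} $x,y,x',y'$.
\item[(C2)] $M\subseteq X$, or $M\subseteq Y$, or $N(M)\subseteq\{x,y\}$, or $N(M)\subseteq\{x',y'\}$.
\end{enumerate}
Inner vertices have degree $1$ or $2$. Since $g$ and $g'$ are gates, the neighbors of $x$ and $y$ in $R(g)$ lie in $M\cup g'$, and the neighbors of $x'$ and $y'$ in $L(g')$ lie in $M\cup g$.

A \emph{sweep} is a sequence of gates, from the two leftmost vertices to the two rightmost vertices, in which consecutive gates form a shift or a cell. The reverse of a sweep is a sweep of the mirrored drawing.

\begin{lemma}\label{lem:sweep}
Every fan-planar drawing of $G$ has a sweep.
\end{lemma}
\begin{proof}
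The two leftmost vertices form a gate. Given a gate $g=(x,y)$ with $R(g)\ne\emptyset$, we find a next gate.

Suppose that $y$ has no neighbor in $R(g)$. By connectivity, $x$ has one, so $y$ has a successor $y'$. Then $(x,y')$ is a gate and forms a shift with $g$. The case in which $x$ has no neighbor in $R(g)$ is symmetric.

Otherwise, let $y'>y$ be the rightmost neighbor of $x$, and let $x'>x$ be the rightmost neighbor of $y$. The edges $xy'$ and $x'y$ cross. Put $g'=(x',y')$ and $M=R(g)\cap L(g')$. Consider an edge $ab$ with $a\in M\cap X$. As $g$ is a gate, $b\ge y$. If $b\notin\{y,y'\}$, then $x'y$ is crossed by the independent edges $ab$ and $xy'$, which is impossible. By symmetry between the layers, (C1) follows. No vertex of $L(g')=L(g)\cup g\cup M$ has a neighbor in $R(g')$, so $g'$ is a gate.

For (C2), suppose that $M$ meets both layers, and let $a\in M\cap X$ and $b\in M\cap Y$. The edges $ay$ and $x'b$ cannot both exist, as both would cross $xy'$. The edges $ay'$ and $xb$ cannot both exist, as both would cross $x'y$. If some such $a$ is adjacent to $y$, then every such $b$ is adjacent only to $x$, and hence every such $a$ is adjacent only to $y$. Otherwise every such $a$ is adjacent only to $y'$, and hence every such $b$ is adjacent only to $x'$.
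\end{proof}

\subsection{Linearly Many Candidates for Gates}\label{sec:candidates}

Let $W=(u_t,\dots,u_1,v_1,\dots,v_t)$, with $t\ge1$, be a non-backtracking walk in $G$. An interior vertex of $W$ is \emph{plain} if all its neighbors, other than its predecessor and successor on $W$, are leaves. We call $W$ a \emph{hairpin} if $u_i$ and $v_i$ are plain for all $3\le i<t$. A hairpin is \emph{anchored} if $t\le3$ or one of $u_2,u_1,v_1,v_2$ is not plain. A \emph{candidate} is the pair of ends of an anchored hairpin. These notions depend only on $G$.

The anchor ties the turn of a long hairpin to a branching vertex. This is what keeps the number of candidates small.

\begin{lemma}\label{lem:count}
There are $O(n)$ candidates, and they can be listed in $O(n)$ time.
\end{lemma}
\begin{proof}
We count anchored hairpins. Since the degree is bounded, $O(n)$ of them have $t\le3$. Let $t\ge4$. No interior vertex of the walk is a leaf. Hence each of $u_{t-2},\dots,u_1,v_1,\dots,v_{t-2}$ is plain if and only if it is not branching.

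Choose the directed edge $u_{t-1}u_{t-2}$, in $O(n)$ ways. From there the walk is forced up to its first branching vertex, because it must always continue to the only other non-leaf neighbor. That branching vertex is one of $u_2,u_1,v_1,v_2$. Choosing which one determines $t$. There are $O(1)$ ways to continue up to $v_3$. The vertices $v_4,\dots,v_{t-1}$ are forced again, and there are $O(1)$ choices for $u_t$ and $v_t$. This gives $O(n)$ anchored hairpins in total.

Removing both ends of an anchored hairpin with $t\ge2$ leaves an anchored hairpin. We can therefore generate all of them from the edges, by repeatedly trying the $O(1)$ extensions by one vertex at each end. To test an extension in constant time, it suffices to store $t$, the four middle vertices, and the last two vertices at each end.
\end{proof}

Next we find hairpins in a drawing.

\begin{lemma}\label{lem:hairpin}
Let $g=(x,y)$ be a gate of a sweep, and suppose that some $x$--$y$ path avoids $R(g)$. Then some $x$--$y$ path $Z$ that avoids $R(g)$ is a hairpin. Moreover, $Z$ can be chosen to have at most three edges or to satisfy the following.
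\begin{enumerate}
\item[$(*)$] The vertices $x$ and $y$ are not adjacent, and each of them has only leaves as neighbors in $L(g)$, apart from its neighbor on $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction along the sweep. If $xy$ is an edge, we take this edge. Otherwise both $x$ and $y$ have neighbors in $L(g)$. So $g$ has a predecessor $g^\circ=(x^\circ,y^\circ)$ in the sweep, and the two gates form a cell. Let $M$ be its set of inner vertices.

If $x^\circ y^\circ$ is an edge, take $Z=(x,y^\circ,x^\circ,y)$. If some $a\in M$ has degree~2, take $Z=(x,y^\circ,a,y)$ if $a\in X$, and $Z=(x,a,x^\circ,y)$ if $a\in Y$.

In the remaining case $M$ consists of leaves. The given path must then start with $x,y^\circ$ and end with $x^\circ,y$, and its part from $y^\circ$ to $x^\circ$ avoids $R(g^\circ)$. Let $Z^\circ$ be the hairpin for $g^\circ$ provided by induction, and let $Z$ be its extension by the edges $xy^\circ$ and $x^\circ y$. Then $Z$ satisfies $(*)$. If $Z^\circ$ has at most three edges, then $Z$ is trivially a hairpin. Otherwise $Z^\circ$ satisfies $(*)$. Together with the fact that $M$ consists of leaves, this shows that $x^\circ$ and $y^\circ$ are plain in $Z$. So $Z$ is a hairpin in this case too.
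\end{proof}

A hairpin that is not anchored corresponds to a needless fold in the drawing.

\begin{lemma}\label{lem:candidates}
Suppose that $G$ has a branching vertex, and let $\mathcal D$ have the fewest crossings among the fan-planar drawings of $G$. Then every gate in a sweep of $\mathcal D$ is a candidate.
\end{lemma}
\begin{proof}
Suppose that a gate $g=(x,y)$ of the sweep is not a candidate. Since $g$ is a gate, every $x$--$y$ path avoids $R(g)$ or avoids $L(g)$. Mirroring $\mathcal D$ if necessary, we assume that some $x$--$y$ path avoids $R(g)$.

The hairpin $Z$ of Lemma~\ref{lem:hairpin} is not anchored. Thus all its interior vertices are plain, and it satisfies $(*)$. By connectivity, $G[L(g)\cup g]$ is a caterpillar with spine $Z$, and its vertices outside $Z$ are leaves of $G$. Both $x$ and $y$ have neighbors in $L(g)$, so $g$ forms a cell with its predecessor. In particular, two edges of this caterpillar cross in $\mathcal D$.

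If some $x$--$y$ path avoids $L(g)$, then the same argument applies on the right. In that case $G$ is a cycle with leaves attached and has no branching vertex, contrary to our assumption. So no $x$--$y$ path avoids $L(g)$.

Follow the sweep from $g$ as long as consecutive gates form cells, and let $g^*$ be the gate reached; possibly $g^*=g$. The crossing edges between the corners of these cells form two disjoint paths $P_x$ and $P_y$, which lead from $x$ and $y$ to the two vertices of $g^*$. None of the gates from $g$ to $g^*$ is an edge, and no inner vertex of these cells has degree~2. Indeed, either would connect $P_x$ to $P_y$ and give an $x$--$y$ path avoiding $L(g)$. Hence $C=G[L(g^*)\cup g^*]$ is a caterpillar with spine $P_x\cup Z\cup P_y$.

The gate $g^*$ is the last one or is followed by a shift. So one of its vertices has no neighbor in $R(g^*)$. Let $p$ be the other one. Then $G$ is the union of $C$ and $C'=G[R(g^*)\cup\{p\}]$. Draw $C$ without crossings so that $p$ is rightmost in its layer, and append the vertices of $R(g^*)$ in their old order. No edge of $C$ crosses an edge of $C'$, and the crossings within $C'$ are unchanged. The new drawing is fan-planar and has fewer crossings than $\mathcal D$, a contradiction.
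\end{proof}

\subsection{Algorithm}

By Lemma~\ref{lem:nobranch}, we may assume that $G$ has a branching vertex. We fix a spanning tree $T$ of $G$ and define a digraph whose paths describe sweeps.

A \emph{state} is a tuple $(S,F)$, where $S$ is a candidate or a one-element set, and $F\subseteq N(S)$. We think of $F$ as the neighbors of $S$ that are still to be drawn. The state is \emph{initial} if $S$ is a candidate and $F=N(S)$. It is \emph{final} if $F=\emptyset$. There are three kinds of arcs, in which all two-element sets $S$ must be candidates.
\begin{description}
\item[Drop.] From $(\{u,v\},F)$ to $(\{u\},F)$, if $v$ has no neighbor in $F$.
\item[Add.] From $(\{u\},F)$ to $(\{u,v\},(F\cup N(v))\setminus\{u,v\})$, if the second vertex of the path from $u$ to $v$ in $T$ belongs to $F$.
\item[Cross.] From $(\{x,y\},F)$ to $(\{x',y'\},N(\{x',y'\})\setminus(M\cup\{x,y\}))$. Here $x'\in F\cap X$ and $y'\in F\cap Y$, and $M$ is a subset of $V\setminus\{x,y,x',y'\}$ that satisfies (C1), (C2) and
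\[
M\cap N(\{x,y\})=F\setminus\{x',y'\}.
\]
\end{description}

\begin{lemma}\label{lem:reach}
The graph $G$ is 2-layer fan-planar if and only if some final state is reachable from an initial state. A path between such states yields a fan-planar drawing in $O(n)$ time.
\end{lemma}
\begin{proof}
Say that a partition $(L,S,R)$ of $V$ \emph{realizes} the state $(S,F)$ if no edge joins $L$ to $R$ and $F=N(S)\cap R$. Suppose that $S=\{u\}$ and $v\neq u$. The path from $u$ to $v$ in $T$ does not return to $u$, so it stays in $L$ or in $R$ after its first vertex. Thus the condition in Add holds exactly if $v\in R$.

Consider a path that starts in an initial state. We maintain a partition $(L,S,R)$ that realizes the current state, and a fan-planar drawing of $G[L\cup S]$ in which the vertices of $S$ are rightmost in their layers. Initially $L=\emptyset$.
\begin{itemize}
\item For Drop, we move $v$ to $L$. This is allowed because $v$ has no neighbor in $R$.
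\item For Add, we move $v$ from $R$ to $S$ and append it to its layer. The only possible new edge is $uv$, which is not crossed.
\item For Cross, note that $x',y'\in R$. Each vertex of $M$ lies in $F$ or is adjacent to $x'$ or $y'$, so $M\subseteq R$. We move $x$, $y$ and $M$ to $L$, and let $S=\{x',y'\}$. By (C1) and $F\subseteq M\cup\{x',y'\}$, the new partition realizes the new state. We append $M$ in any order, and then $x'$ and $y'$. In the four cases of (C2), the new edges other than $x'y'$ are covered by $\{y,y'\}$, $\{x,x'\}$, $\{x,y\}$ and $\{x',y'\}$, respectively. So Observation~\ref{obs:append} applies.
\end{itemize}
In a final state no edge leaves $R$. By connectivity $R=\emptyset$, and all of $G$ is drawn. Each arc takes constant time, and every arc other than Drop draws a new vertex, so the total time is $O(n)$.

Conversely, take a fan-planar drawing with the fewest crossings, and a sweep of it (Lemma~\ref{lem:sweep}). By Lemma~\ref{lem:candidates}, each gate $g$ of the sweep gives a state $(g,N(g)\cap R(g))$, which is realized by $(L(g),g,R(g))$. The first of these states is initial and the last is final. The states of a shift are joined by a Drop arc followed by an Add arc. The states of a cell are joined by a Cross arc, with $M$ the set of inner vertices.
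\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:count} and the degree bound, there are $O(n)$ states. Each state has $O(1)$ outgoing Drop and Cross arcs, since $M$ consists of neighbors of the corners. Each state has $O(1)$ incoming Add arcs.

To test the condition in Add, root $T$ and compute the preorder interval of each subtree. The second vertex of the path from $u$ to $v$ is the child of $u$ whose interval contains $v$, if there is one, and the parent of $u$ otherwise. This takes constant time.

States have names of constant length. We can thus generate all potential arcs, and match their ends to states by radix sort, in $O(n)$ time. A graph search, Lemma~\ref{lem:reach}, and the reinsertion of the deleted twins complete the algorithm.
\end{proof}

\section{2-Layer $k$-Matching-Planarity}\label{sec:k}

In this section we prove Theorems~\ref{thm:xp} and~\ref{thm:hard}. The letter $f$ stands for computable functions that may differ between occurrences.

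\subsection{Degree Reduction}

A twin reduction for this problem is due to Odak, Rollin and Scheele~\cite{ORS}. We include a short proof of the variant that we need.

\begin{lemma}\label{lem:twins}
If $u$ has at least $2k+3$ twins other than itself and $G-u$ has a $k$-matching-planar drawing, then so does $G$.
\end{lemma}
\begin{proof}
Assume that $u\in Y$, and let $u_1<\dots<u_{2k+3}$ be twins of $u$ in the drawing of $G-u$. Insert $u$ immediately to the right of $u_{k+2}$. Suppose that an edge $e=xy$ is now crossed by pairwise independent edges $e_0,\dots,e_k$.

Suppose that $e_i$ has an end $z\in\{u,u_{k+2}\}$. If $z<y$, replace $z$ by one of $u_1,\dots,u_{k+1}$ that is not used by the other $k$ crossing edges. If $z>y$, use one of $u_{k+3},\dots,u_{2k+3}$ instead. The new edge still crosses $e$. We may thus assume that no $e_i$ ends at $u$ or $u_{k+2}$. If $y=u$, we can then replace $y$ by $u_{k+2}$. This gives $k+1$ independent edges crossing an edge in the drawing of $G-u$, a contradiction.
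\end{proof}

\begin{lemma}\label{lem:degk}
If every class of twins has at most $2k+3$ vertices and $G$ has a $k$-matching-planar drawing, then $G$ has maximum degree at most $\Delta=2k+2+(2k+3)4^k$.
\end{lemma}
\begin{proof}
Let $y_1<\dots<y_d$ be the neighbors of a vertex $v$. Every edge $xy_i$ with $x\ne v$ and $1<i<d$ crosses $vy_1$ or $vy_d$. So these edges are covered by a set $C$ of at most $2k$ vertices. If $1<i<d$ and $y_i\notin C$, then $\{v\}\subseteq N(y_i)\subseteq C\cup\{v\}$. Such vertices $y_i$ fall into at most $4^k$ classes of twins.
\end{proof}

We apply Lemma~\ref{lem:twins} exhaustively, which keeps $G$ connected, and reject if some degree exceeds $\Delta$. In a $k$-matching-planar drawing of the remaining graph, every edge has at most $K=k\Delta$ crossings.

\subsection{Algorithm}

We slide a window along a linear order of $V$, as in Saxe's algorithm for bandwidth~\cite{Saxe} and in~\cite{KOW}. The windows are large, so we cannot afford to guess their vertices one by one. Instead we enclose each window between two cuts that have small vertex covers.

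Call $Q\subseteq V$ a \emph{thin} set if at most $k+2$ vertices cover all edges leaving $Q$. If $C$ is such a cover, then $Q$ is a union of vertices of $C$ and components of $G-C$. There are at most $(k+2)\Delta$ such components. Hence there are at most $f(k)\,n^{k+2}$ thin sets, and they can be listed in $f(k)\,n^{k+O(1)}$ time.

A linear order of $V$ induces a drawing by restriction to $X$ and $Y$. The \emph{stretch} of an edge is the difference between the positions of its ends. Put $s=2K+2$ and $b=s(K+2\Delta+1)$. The next proof cuts a drawing along a maximal set of non-crossing edges, as does the pathwidth bound in~\cite{ORS}.

\begin{lemma}\label{lem:order}
Every $k$-matching-planar drawing of $G$ is induced by a linear order of $V$ in which all edges have stretch at most $b$, and among any $s$ consecutive prefixes at least one is thin.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_m$ be a maximal set of pairwise non-crossing edges, listed from left to right. Put $Q_0=\emptyset$, $Q_{m+1}=V$, and $Q_i=L(e_i)\cup e_i$ for $1\le i\le m$. An edge leaving $Q_i$ crosses $e_i$ or shares an end with it. So every $Q_i$ is thin.

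Let $v$ be a vertex of $S_i=Q_i\setminus Q_{i-1}$ that is not an end of $e_i$. Then $v$ is not an end of any $e_j$. By maximality, an edge at $v$ crosses some $e_j$. It then also crosses $e_i$ if $j\ge i$, and $e_{i-1}$ if $j<i$. Each edge crossing $e_i$ or $e_{i-1}$ has at most one end in $S_i$. Hence $|S_i|\le 2K+2=s$.

An edge between $S_i$ and $S_j$, with $i<j$, crosses or shares an end with each of $e_i,\dots,e_{j-1}$. Hence $j-i\le K+2\Delta$. It now suffices to list $S_1,\dots,S_{m+1}$ in turn, ordering each set consistently with the drawing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xp}]
Let $w=3b+1$. If $n<w$, we use brute force. Otherwise, define a \emph{window} to be a set $P\subseteq V$ together with a sequence $(v_1,\dots,v_w)$ of distinct vertices outside $P$ such that, for $U=\{v_1,\dots,v_w\}$:
\begin{enumerate}
\item the sequence induces a $k$-matching-planar drawing of $G[U]$, and all edges of $G[U]$ have stretch at most $b$ in it;
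\item $N(v_1)\subseteq P\cup U$;
\item there are thin sets $Q\subseteq P$ and $Q'\supseteq P\cup U$ with $|Q'\setminus Q|\le w+2s$.
\end{enumerate}
Each choice of $Q$ and $Q'$ gives at most $f(k)$ windows. So all windows can be listed in $f(k)\,n^{2k+O(1)}$ time. We add an arc from each window $(P,(v_1,\dots,v_w))$ to each window of the form $(P\cup\{v_1\},(v_2,\dots,v_{w+1}))$. We accept if there is a path from a window with $P=\emptyset$ to a window with $|P|=n-w$. This can be tested within the same time bound.

If $G$ has a $k$-matching-planar drawing, then the order in Lemma~\ref{lem:order} gives such a path.

Conversely, such a path defines a linear order of $V$. The earlier end of any edge is either the first vertex of a window on the path or lies in the last window. By condition~2, the edge lies within one window, so its stretch is at most $b$. Identify vertices with their positions. Suppose that $x'y'$ crosses $xy$, say with $x<x'$ and $y'<y$. Then $x<x'<y+b$ and $x-b<y'<y$. The other case is symmetric. Thus $xy$ and all edges crossing it lie within $3b+1$ consecutive positions. By condition~1, the induced drawing is $k$-matching-planar.
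\end{proof}

\subsection{Lower Bound}

We reduce from \textsc{Clique}, which asks whether a graph $H$ on $\{1,\dots,h\}$ has $t$ pairwise adjacent vertices, where $2\le t\le h$. This problem is $\mathrm W[1]$-hard~\cite{DF}, and under ETH it has no $f(t)\,h^{o(t)}$-time algorithm~\cite{CHKX}.

Our graph forces $t+1$ long paths to run side by side. Their relative offsets choose the vertices of the clique, and thick spots on the paths collide if the choice is wrong. Paths with thick spots were used in this way by Dregi and Lokshtanov for bandwidth~\cite{DL}. The offsets may drift, but only in one direction. We handle this by repeating all checks many times, a device of Lokshtanov, Marx and Saurabh~\cite{LMS}. Complete bipartite graphs also serve as barriers in the one-sided reduction of~\cite{ORS}.

\paragraph*{Encoding a Clique by Offsets.}
Let $\phi(v)=16(v+2hv^2)$ and $\lambda=\phi(h)$. For $0\le j<i\le t$, define
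\[
A_{ij}=\begin{cases}\{\phi(v): v\in V(H)\}&\text{if } j=0,\\
\{\phi(u)-\phi(v): u \text{ and } v \text{ are adjacent in } H\}&\text{if } j\ge1.\end{cases}
\]
A \emph{test} is a triple $(i,j,d)$ of integers with $0\le j<i\le t$ and $|d|\le\lambda+1$, such that $|d-a|\ge6$ for all $a\in A_{ij}$.

\begin{lemma}\label{lem:offsets}
(a) If $H$ has a clique of size $t$, then there are integers $o_0=0$ and $o_1,\dots,o_t\in[0,\lambda]$ such that $|o_i-o_j-d|\ge6$ for every test $(i,j,d)$.
(b) If there are integers $o_0,\dots,o_t\in[0,\lambda+1]$ such that $o_i-o_j\ne d$ for every test $(i,j,d)$, then $H$ has a clique of size $t$.
\end{lemma}
\begin{proof}
For (a), take a clique $\{v_1,\dots,v_t\}$ and put $o_i=\phi(v_i)$.

For (b), note that each $o_i-o_j$ with $j<i$ is within $5$ of an element of $A_{ij}$. For $i\ge1$, choose $v_i$ with $|o_i-o_0-\phi(v_i)|\le5$. For $1\le j<i$, the number $\phi(v_i)-\phi(v_j)$ is then within $15$ of $\phi(u)-\phi(v)$ for some adjacent $u$ and $v$. Both numbers are multiples of $16$, so they are equal. Dividing by $16$ and reducing modulo $2h$ gives $v_i-v_j=u-v\ne0$. Then $v_i^2-v_j^2=u^2-v^2$, and so $(v_i,v_j)=(u,v)$.
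\end{proof}

\paragraph*{The Construction.}
Form a list by writing down the sequence of all tests $(t+1)(\lambda+1)+1$ times. Each repetition is a \emph{phase}. Let $z$ be the length of the list, and put
\[
k=t+10,\qquad \Gamma=4\lambda+8,\qquad \rho=(z+2t+1)\Gamma,\qquad p_q=(q+t)\Gamma\quad(1\le q\le z).
\]
The graph $G$ has the following parts.
\begin{description}
\item[Walls.] There are two copies of $K_{k+1,2k+1}$, each with its smaller side in $X$.
\item[Threads.] For $0\le i\le t$, there is a path $x^i_0\,y^i_0\,x^i_1\,y^i_1\dots x^i_{\ell_i}\,y^i_{\ell_i}\,x^i_{\ell_i+1}$, where $\ell_0=\rho$ and $\ell_i=\rho+\lambda$ for $i\ge1$. The vertices $x^i_0$ are distinct $X$-vertices of the first wall, and the vertices $x^i_{\ell_i+1}$ are distinct $X$-vertices of the second wall. All other thread vertices are new.
\item[Blocks.] There are $2\rho$ copies of $K_{7,13}$, each with its smaller side in $X$. For $1\le r\le\rho$, the vertex $x^0_r$ is joined to one $Y$-vertex of block $2r-1$ and one $Y$-vertex of block $2r$.
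\item[Bumps.] A \emph{bump at $y^i_p$} consists of two new paths of length $10$ from $y^i_{p-2}$ to $y^i_{p+2}$, called \emph{detours}. If the $q$th entry of the list is $(i,j,d)$, we add a bump at $y^j_{p_q}$ and a bump at $y^i_{p_q+d}$.
\end{description}
The graph can be constructed in time polynomial in $h$.

\begin{lemma}\label{lem:yes}
If $H$ has a clique of size $t$, then $G$ has a $k$-matching-planar drawing.
\end{lemma}
\begin{proof}
Take offsets $o_i$ as in Lemma~\ref{lem:offsets}(a). We give every vertex a real coordinate and order each layer by these coordinates. Fix $0<\varepsilon_0<\dots<\varepsilon_t<1/10$ and a sufficiently small $\eta>0$.

\emph{Threads.} Thread $i$ has \emph{regular} $X$-vertices at $r-\frac12+\varepsilon_i$ for $0\le r\le\rho+1$, and $Y$-vertices at $r+\varepsilon_i$ for $0\le r\le\rho$. It visits them in increasing order. For $i\ge1$, this leaves $\lambda$ vertices in each layer to be placed. For $\lambda$ chosen integers $r$, we let the $Y$-vertex at $r+\varepsilon_i$ be followed on the thread by a \emph{surplus} $X$-vertex at $r+\varepsilon_i$ and a $Y$-vertex at $r+\varepsilon_i+\eta$. We choose $o_i$ of these integers from $[1,t\lambda]$ and the other $\lambda-o_i$ from $[\rho-t\lambda,\rho-1]$, so that no integer is chosen for two threads. For $t\lambda<r<\rho-t\lambda$, the vertex $y^i_{r+o_i}$ then has coordinate $r+\varepsilon_i$.

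\emph{Bumps.} The \emph{center} of a bump at $y^i_p$ is $c=p-o_i$. The centers of the two bumps for an entry $(i,j,d)$ differ by $|o_i-o_j-d|\ge6$. The centers for the $q$th entry are within $2\lambda+1$ of $p_q$. So any two centers differ by at least $6$, and all centers lie in $[t\lambda+6,\rho-t\lambda-6]$. Put the five $X$-vertices of a detour at $c-2+\varepsilon,\,c-1+\varepsilon,\dots,c+2+\varepsilon$, and its four interior $Y$-vertices at the midpoints between them. Here $\varepsilon=\varepsilon_0$ for one detour of the bump and $\varepsilon=\varepsilon_1$ for the other.

\emph{Blocks and walls.} Put the vertices of block $j$ at distinct coordinates within $\frac1{20}$ of $\frac j2-\frac14$. Put the remaining vertices of the first wall below $-2$, and those of the second wall above $\rho+2$.

The first wall precedes all other vertices in both layers, and the second wall follows them. As the $Y$-vertices of a wall have no neighbors outside it, every edge crossing an edge $e$ of a wall has its $X$-end in that wall. So the edges crossing $e$ are covered by $k$ vertices.

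Now let $e$ be an edge outside the walls, let $\beta$ be the coordinate of its $Y$-end, and let $I=(\beta-\frac12,\beta+\frac12)$. The ends of any edge outside the walls differ by at most $\frac12$. Therefore such an edge can cross $e$ only if its $X$-end lies in $I$. The same holds for wall edges. Indeed, if an edge of the first wall crosses $e$, then $e=x^i_0y^i_0$ for some $i$, and the crossing edge ends at some $x^j_0$ with $j>i$, which lies in $I$. The second wall is symmetric.

The interval $I$ contains at most one regular $X$-vertex of each thread. Outside the blocks, it contains at most two further $X$-vertices: these are either surplus vertices or vertices of the two detours of a single bump. The $X$-vertices of blocks are incident only to edges within blocks, and $e$ crosses such edges in at most one block, since the interval between the ends of $e$ meets the range of at most one block. Altogether, the edges crossing $e$ are covered by $(t+1)+2+7=k$ vertices.
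\end{proof}

\begin{lemma}\label{lem:no}
If $G$ has a $k$-matching-planar drawing, then $H$ has a clique of size $t$.
\end{lemma}
\begin{proof}
The \emph{median} of a wall or block is the middle one of its $Y$-vertices in the drawing. By mirroring, assume that the median of the first wall is left of the median of the second.

\emph{The walls enclose the drawing.} Let $e$ join the median of the first wall to the rightmost $X$-vertex of that wall. It is crossed by $k$ independent edges of the wall, and hence by no edge disjoint from the wall. Deleting the first wall from $G$ leaves a connected graph that contains the median of the second wall. So this whole graph lies in $R(e)$. Symmetrically, every vertex outside the second wall lies in $L(e')$, where $e'$ joins the median of that wall to its leftmost $X$-vertex.

Extend each thread by its own $Y$-vertex of the first wall left of the median, and its own $Y$-vertex of the second wall right of the median. This gives $t+1$ disjoint paths that avoid the blocks. If an edge has its $Y$-end outside the walls, then it is crossed by each extended thread that avoids its ends. In particular, each edge of an original thread or a detour is crossed by at least $t$ extended threads. It is therefore crossed by at most $10$ independent edges within blocks.

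\emph{Paths advance slowly.} Let $m_1<\dots<m_{2\rho}$ be the medians of the blocks. We claim the following.
\begin{enumerate}
\item[(i)] If $y,x,y'$ are consecutive on an original thread or a detour, with $x\in X$, then at most two medians lie between $y$ and $y'$.
\item[(ii)] For every $i$, we have $y^i_0<m_2$ and $y^i_{\ell_i}>m_{2\rho-1}$.
\end{enumerate}
For (i), let $y<y'$ and consider a block whose median lies between them. It has seven $Y$-vertices left of $y'$ and seven right of $y$. Its $X$-vertices right of $x$ can thus be matched by edges crossing $xy'$, and those left of $x$ by edges crossing $xy$. Three such blocks have $21$ $X$-vertices, so one of $xy$ and $xy'$ would be crossed by $11$ independent block edges.

For (ii), recall that all $X$-vertices of blocks are right of $x^i_0$. If two medians were left of $y^i_0$, then $x^i_0y^i_0$ would be crossed by $14$ independent block edges. The other end is symmetric.

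\emph{The offsets are constant in some phase.} For $1\le r<\rho$, let $\tau_i(r)$ be the least $p$ with $y^i_p>m_{2r}$. By (ii), it exists and is at least $1$. If $\tau_i(r+1)=\tau_i(r)=p$, then $m_{2r},m_{2r+1},m_{2r+2}$ lie between $y^i_{p-1}$ and $y^i_p$, contradicting (i). So $\tau_i$ is strictly increasing. Hence $o_i(r)=\tau_i(r)-r$ is nondecreasing, with values in $[0,\lambda+1]$.

To the phase with entries $q',\dots,q''$, assign the interval $[p_{q'}-\lambda-2,\,p_{q''}+2]$. These intervals are pairwise disjoint and contained in $[1,\rho-1]$. The functions $o_0,\dots,o_t$ increase at most $(t+1)(\lambda+1)$ times in total. So they are all constant on the interval of some phase. Denote their values there by $o_0,\dots,o_t$.

\emph{The offsets pass all tests.} Suppose that $o_i-o_j=d$ for a test $(i,j,d)$, and let this test be entry $q$ of the list within the chosen phase. Put $r=p_q-o_j$. The interval of the phase contains $[r-1,r+2]$, and we have $\tau_j(r)=p_q$ and $\tau_i(r)=p_q+d$.

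Consider either of the two bumps for this entry, say the one at $y^a_p$, where $a\in\{i,j\}$ and $p=\tau_a(r)$. Since $\tau_a(r-1)=p-1$ and $\tau_a(r+2)=p+2$, we have $y^a_{p-2}<m_{2r-2}$ and $y^a_{p+2}>m_{2r+2}$. By (i), the first interior $Y$-vertex of each of its detours is left of $m_{2r}$, and the last one is right of $m_{2r}$.

Let $e$ join $m_{2r}$ to the leftmost $X$-vertex of its block. It is crossed by six independent edges of that block, by each of the $t+1$ extended threads, and by the interior of each of the four detours. These subgraphs are pairwise vertex-disjoint. So $e$ is crossed by $t+11>k$ independent edges, a contradiction. Lemma~\ref{lem:offsets}(b) now gives the clique.
\end{proof}

Lemmas~\ref{lem:yes} and~\ref{lem:no} give a polynomial-time reduction from \textsc{Clique} with $k=t+10$. This proves Theorem~\ref{thm:hard}.

\section{Conclusions}

We showed that 2-layer fan-planarity can be tested in linear time, as was known before for trees, for biconnected graphs and in the one-sided setting. The algorithm needs only radix sort and graph searches. We have not optimized its constants or implemented it. Our count of states allows all subsets $F\subseteq N(S)$, although only the reachable states matter.

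For 2-layer $k$-matching-planarity, the exponent of $n$ can be made linear in $k$, and under ETH it cannot be made sublinear. The best constant factor in this exponent remains open. So does the best running time for small values such as $k=2$, where a single edge may be crossed by two long paths that move independently.

\end{document}
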